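\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Restrictions of eigenfunctions, one mode at a time]{Fourier coefficients of restricted eigenfunctions, one mode at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a closed submanifold of a compact Riemannian manifold $M$, and let $\{e_j\}$ and $\{\psi_k\}$ be Laplace eigenbases of $M$ and $H$, with frequencies $\lambda_j$ and $\mu_k$. Wyman, Xi and Zelditch found the asymptotics of the sum of $|\int_H e_j\overline{\psi_k}|^2$ over a truncated cone $\lambda_j\le\lambda$, $\mu_k/\lambda_j\in[a,b]\subset(0,1)$. We give a short proof of their theorem with the same remainder, now uniform down to $a=0$. The proof evaluates the sum over $j$ for each $k$ separately. It uses the Hadamard parametrix, Fourier inversion and integration by parts, in place of the composition calculus of Fourier integral operators and a multidimensional Tauberian theorem.
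\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $M$ be a smooth, closed Riemannian manifold of dimension $n$. Let $H\subset M$ be a closed embedded submanifold, with the induced metric, of dimension $d\ge1$ and codimension $m=n-d\ge1$. Choose orthonormal bases $\{e_j\}$ of $L^2(M)$ and $\{\psi_k\}$ of $L^2(H)$ with
\[
\Delta_Me_j=-\lambda_j^2e_j,\qquad \Delta_H\psi_k=-\mu_k^2\psi_k,\qquad \lambda_j,\mu_k\ge0.
\]
The \emph{Fourier coefficients} of $e_j|_H$ are the numbers $\int_He_j\overline{\psi_k}\,dV_H$. Their distribution over the joint spectrum is recorded by the measure
\[
N=\sum_{j,k}\left|\int_He_j\overline{\psi_k}\,dV_H\right|^2\delta_{(\mu_k,\lambda_j)}
\]
on $\R^2$.

For a fixed function on $H$, the sum over $\lambda_j\le\lambda$ of the squared coefficients is given by Zelditch's Kuznecov sum formula \cite{Zel92}; see \cite{WX} for a two-term version. When the frequency on $H$ may grow, but stays below a fixed fraction of $\lambda_j$, upper bounds on single coefficients were proved by Xi \cite{Xi} for curves on surfaces and by Brown \cite{Br} in general.

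Wyman, Xi and Zelditch \cite{WXZ} determined the mass that $N$ gives to a truncated cone. They construct a pseudodifferential cutoff on $H^2\times M^2$ and write a microlocalization of $\widehat N$ as a composition involving the wave groups of both manifolds. They show that this composition is clean, compute its half-density symbol, and finish with a multidimensional Tauberian theorem. Their sequel \cite{WXZ22} treats strips of bounded width, again by Fourier integral operators. Zelditch \cite{Zel22} treats the edge $\mu_k\approx\lambda_j$ for totally geodesic $H$, and uses the Hadamard parametrix to compute the leading coefficient there.

The purpose of this article is to prove the main theorem of \cite{WXZ} more simply. The observation behind the proof is that no averaging in $k$ is needed. The Kuznecov formula holds for each $\psi_k$ with a remainder uniform in $k$, once $\lambda$ is replaced by $(\lambda^2-\mu_k^2)^{1/2}$ in its main term. This is a statement about one spectral variable, and its proof uses nothing about $\psi_k$ except its norm and its differential equation.

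\subsection{Statement of Results}

We write $B^m$ for the unit ball of $\R^m$, take $\vol S^0=2$, and set
\[
\kappa=(2\pi)^{-m}\vol B^m,\qquad C_{H,M}=(2\pi)^{-n}(\vol S^{d-1})(\vol S^{n-d-1})(\vol H).
\]
All implicit constants may depend on $M$ and $H$. The main theorem is the following.

\begin{theorem}\label{cone}
Fix $\beta\in(0,1)$. For all $0\le a\le b\le\beta$ and $\lambda\ge1$,
\[
\sum_{\substack{0<\lambda_j\le\lambda\\ \mu_k/\lambda_j\in[a,b]}}\left|\int_He_j\overline{\psi_k}\,dV_H\right|^2
=\frac{C_{H,M}}{n}\left(\int_a^bt^{d-1}(1-t^2)^{\frac{n-d-2}{2}}\,dt\right)\lambda^n+O_\beta(\lambda^{n-1}).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{WXZ}, where the remainder is uniform for $[a,b]$ in a compact subset of $(0,1)$. The same argument applies to ladders. The case $w=O(\lambda^{1/2})$ of the next statement is \cite[Theorem 1.3]{WXZ}.

\begin{theorem}\label{ladder}
Fix $c\in(0,1)$. For $1\le w\le\lambda$,
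\[
\sum_{\substack{\lambda_j\le\lambda\\ |\mu_k-c\lambda_j|\le w}}\left|\int_He_j\overline{\psi_k}\,dV_H\right|^2
=\frac{2C_{H,M}}{n-1}\,c^{d-1}(1-c^2)^{\frac{n-d-2}{2}}\,w\lambda^{n-1}+O_c(\lambda^{n-1}+w^2\lambda^{n-2}).
\]
\end{theorem}

Both results come from summing the following formula over $k$. We are not aware of an earlier statement of it.

\begin{theorem}[Uniform Kuznecov formula]\label{row}
Fix $\beta\in(0,1)$. For all $k$ and $\lambda$ with $\mu_k\le\beta\lambda$,
\[
\sum_{j:\,\lambda_j\le\lambda}\left|\int_He_j\overline{\psi_k}\,dV_H\right|^2=\kappa\,(\lambda^2-\mu_k^2)^{m/2}+O_\beta\big((1+\lambda)^{m-1}\big).
\]
The same formula holds for the sum over $\lambda_j<\lambda$.
\end{theorem}

The main term is $(2\pi)^{-m}$ times the volume of the slice of the ball $\{|\zeta|\le\lambda\}\subset\R^d\times\R^m$ above a point $\xi\in\R^d$ with $|\xi|=\mu_k$. The proof follows this picture. In suitable coordinates on $H$, a smoothed spectral projector of $M$ acts as the Fourier multiplier given by the volume of the slice, and on $\psi_k$ this multiplier can be replaced by its value at $|\xi|=\mu_k$. The two auxiliary results \cite[Theorems 1.4 and 1.5]{WXZ} are neither used nor reproved.

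We quote two classical results: Weyl's law \eqref{weyl} and the Hadamard parametrix \eqref{hadamard}. The other devices are proved below, but they too have precedents. The coordinates are those of the Morse lemma, and integrating out $m$ variables is Hadamard's method of descent. One-sided band-limited approximation goes back to Beurling and Selberg (see \cite{Va}). Our approximants come from a test function with one sign change, as in the Tauberian argument of Debruyne \cite[Lemma 2.1]{De}. Lemma \ref{multiplier} is an elementary case of the semiclassical functional calculus and elliptic estimate (see \cite{Zw}). The pseudodifferential behavior of restrictions at short times, away from tangential directions, is also familiar from quantum ergodic restriction \cite{TZ}.

Section \ref{EXAMPLES} tests Theorem \ref{row} on products. Section \ref{SUM} deduces Theorems \ref{cone} and \ref{ladder} from it, and Section \ref{PROOF} proves it.

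\section{Examples}\label{EXAMPLES}

Let $M=H\times Y$, with $H$ embedded as $H\times\{y_0\}$. Let $\{\phi_l\}$ be an orthonormal eigenbasis of $Y$ with frequencies $\tau_l$. In the product basis of $L^2(M)$, the sum in Theorem \ref{row} equals
\begin{equation}\label{product}
\sum_{\tau_l^2\le\lambda^2-\mu_k^2}|\phi_l(y_0)|^2.
\end{equation}
So for products the theorem is the pointwise Weyl law on $Y$ at frequency $(\lambda^2-\mu_k^2)^{1/2}$.

\subsection{A Product with a Sphere}
If $Y$ is the round sphere $S^m$, the harmonics of degree $\ell$ contribute to \eqref{product} an amount comparable to $(1+\ell)^{m-1}$. The sum therefore has jumps of order $\lambda^{m-1}$, and the remainder in Theorem \ref{row} is sharp for all $d$ and $m$.

\subsection{A Product with a Torus}
If $Y=\R^m/2\pi\Z^m$, then \eqref{product} is $(2\pi)^{-m}$ times the number of points of $\Z^m$ in the ball of radius $(\lambda^2-\mu_k^2)^{1/2}$. This confirms the value of $\kappa$.

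\section{Proofs of Theorems \ref{cone} and \ref{ladder}}\label{SUM}

In this section we assume Theorem \ref{row}. Weyl's law \cite{Ho68} on $H$ states that, for $\mu\ge0$,
\begin{equation}\label{weyl}
\#\{k:\mu_k\le\mu\}=(2\pi)^{-d}(\vol B^d)(\vol H)\,\mu^d+O\big((1+\mu)^{d-1}\big).
\end{equation}
By taking limits from the left, it also holds for $\#\{k:\mu_k<\mu\}$. One computation covers both cones and ladders.

\begin{proposition}\label{convex}
Let $\beta\in(0,1)$ and $\lambda\ge1$. If $\Omega$ is a compact convex subset of the triangle $\{(\mu,r):0\le\mu\le\beta r,\ r\le\lambda\}$, then
\[
N(\Omega)=C_{H,M}\iint_\Omega D(\mu,r)\,d\mu\,dr+O_\beta(\lambda^{n-1}),\qquad D(\mu,r)=\mu^{d-1}r(r^2-\mu^2)^{\frac{m-2}{2}}.
\]
\end{proposition}

\begin{proof}
Put $V(\mu,r)=\kappa(r^2-\mu^2)^{m/2}$. When the slice of $\Omega$ above $\mu$ is nonempty, write it as $[r_-(\mu),r_+(\mu)]$ and set
\[
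h(\mu)=V(\mu,r_+(\mu))-V(\mu,r_-(\mu)).
\]
Otherwise set $h(\mu)=0$. There are $O(\lambda^d)$ indices $k$ with $\mu_k\le\lambda$. Applying Theorem \ref{row} at both ends of each slice gives
\[
N(\Omega)=\sum_kh(\mu_k)+O_\beta(\lambda^d\lambda^{m-1}).
\]
The functions $r_-$ and $-r_+$ are convex, so each has total variation at most $2\lambda$. On the triangle, $V=O(\lambda^m)$ and $\nabla V=O_\beta(\lambda^{m-1})$. Hence $h$ has total variation $O_\beta(\lambda^m)$, and summation by parts with \eqref{weyl} gives
\[
\sum_kh(\mu_k)=(2\pi)^{-d}(\vol S^{d-1})(\vol H)\int_0^\lambda h(\mu)\mu^{d-1}\,d\mu+O_\beta(\lambda^m\lambda^{d-1}).
\]
Finally, $h(\mu)$ is the integral over the slice of $\partial_rV=(2\pi)^{-m}(\vol S^{m-1})\,r(r^2-\mu^2)^{(m-2)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Take $\Omega=\{ar\le\mu\le br,\ 0\le r\le\lambda\}$. The mass of $N$ at the origin is $O(1)$. Since $D$ is homogeneous of degree $n-2$, the substitution $\mu=tr$ gives $\iint_\Omega D=n^{-1}\lambda^n\int_a^bD(t,1)\,dt$.
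\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
Let $\beta=(1+c)/2$ and $A=2/\min(c,1-c)$. The terms with $\lambda_j\le Aw$ have $\mu_k\le\beta Aw$. By Theorem \ref{row} and \eqref{weyl}, they contribute $O(w^n)=O(w^2\lambda^{n-2})$. If $Aw\ge\lambda$, the main term obeys this bound too, and we are done.

Otherwise apply Proposition \ref{convex} to $\Omega=\{Aw\le r\le\lambda,\ |\mu-cr|\le w\}$, on which $c/2\le\mu/r\le\beta$. Expand $D(cr+t,r)$ to second order in $t$. The linear term integrates to zero, so
\[
\int_{-w}^wD(cr+t,r)\,dt=2wD(c,1)r^{n-2}+O(w^3r^{n-4}).
\]
Integrating over $[Aw,\lambda]$ and using $r^{n-4}\le\lambda^{n-2}r^{-2}$, we get
\[
\iint_\Omega D=\frac{2w}{n-1}D(c,1)\lambda^{n-1}+O(w^2\lambda^{n-2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{row}}\label{PROOF}

\subsection{The Setup}

Write $\psi=\psi_k$ and $\mu=\mu_k$, and put $\sigma=(1+\beta)/2$. For $\lambda\le1$ the theorem follows from the Cauchy--Schwarz inequality, so we assume $\lambda\ge1$ and $\mu\le\beta\lambda$. Implicit constants may now depend on $\beta$, but not on $\lambda$, $k$ or the point $x\in H$ below. Our convention is $\widehat u(\xi)=\int e^{-iz\cdot\xi}u(z)\,dz$, and $d_M$ is the distance in $M$.

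We first choose coordinates on $H$ in which the distance to the center, measured in $M$, is Euclidean. Given $x\in H$, identify $T_xH$ with $\R^d$ by an orthonormal frame. The function $\theta\mapsto d_M(x,\exp^H_x\theta)^2$ is smooth near $0$ and equals $|\theta|^2+O(|\theta|^3)$. By Taylor's formula it equals $Q(\theta)\theta\cdot\theta$, where $Q$ is smooth and symmetric and $Q(0)=I$. Thus $z=Q(\theta)^{1/2}\theta$ is a coordinate for $y=\exp_x^H\theta$ near $x$, and
\begin{equation}\label{morse}
|z|=d_M(x,y).
\end{equation}

This construction is smooth in $x$ and the frame, which range over a compact set. Also, points of $H$ which are close in $M$ are close in $H$, because $H$ is compact and embedded. So we can fix a small $\delta>0$ such that, for every $x$, the coordinate $z$ maps $\{y\in H:d_M(x,y)<\delta\}$ diffeomorphically onto $B=\{|z|<\delta\}$. In these charts the metric of $H$, its inverse and their derivatives are bounded uniformly in $x$. Let $|\xi|_z$ be the length of a covector at $z$, and write $dV_H=J(z)\,dz$. After shrinking $\delta$, we have
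\begin{equation}\label{metric}
|\xi|_0=|\xi|,\qquad J(0)=1,\qquad |\xi|_z^2\ge\sigma|\xi|^2\quad(z\in B).
\end{equation}

Errors will be measured by
\[
\psi^*(x)=\int_H\lambda^d(1+\lambda d_M(x,y))^{-d-1}|\psi(y)|\,dV_H(y).
\]
The kernel here is symmetric, and by \eqref{morse} its integral in $y$ is $O(1)$. Schur's test gives
\begin{equation}\label{schur}
\|\psi^*\|_{L^2(H)}\lesssim1.
\end{equation}

Next we state the Hadamard parametrix; see \cite[\S17.4]{HIII} or \cite[\S\S2.4, 3.1]{Sog}. For small $\delta$, there are functions $u_0,\dots,u_L\in C^\infty(M\times M)$, supported in $\{d_M<\delta\}$ and with $u_0(x,x)=1$, and a function $R\in C^2([-\delta/2,\delta/2]\times M\times M)$, such that
\begin{multline}\label{hadamard}
\sum_j\cos(t\lambda_j)e_j(x)\overline{e_j(y)}\\
=\sum_{\nu=0}^L\frac{u_\nu(x,y)}{(2\pi)^n}\int_{\R^n}e^{id_M(x,y)\zeta_1}\Big[(-\partial_s)^\nu\cos(t\sqrt s)\Big]_{s=|\zeta|^2}\,d\zeta+R(t,x,y)
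\end{multline}
as distributions for $|t|<\delta/2$. In the notation of \cite{HIII}, $(2\pi)^{-n}$ times the integral is $\partial_t(E_\nu-\check E_\nu)$. It vanishes for $d_M(x,y)>|t|$, which is why the coefficients may be cut off to $\{d_M<\delta\}$.

\subsection{The Kernel on $H$}

We state three lemmas and prove the theorem from them. The lemmas are proved in the next subsection. The first replaces the sharp spectral cutoff by functions to which \eqref{hadamard} applies.

\begin{lemma}\label{majorant}
There are real, even Schwartz functions $F_\pm$ on $\R$, depending on $\lambda$, with Fourier transforms supported in $[-\delta/4,\delta/4]$, such that
\[
F_-\le\one_{(-\lambda,\lambda)}\le\one_{[-\lambda,\lambda]}\le F_+.
\]
The functions $f_\pm(s)=F_\pm(\lambda\sqrt s)$ are smooth on $[0,\infty)$, and for all integers $\ell,K\ge0$,
\begin{equation}\label{fbound}
\big|\partial_s^\ell(f_\pm-\one_{[0,1]})(s)\big|\lesssim_{\ell,K}\lambda^{2\ell}\big(1+\lambda|\sqrt s-1|\big)^{-K}\qquad(s\ne1).
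\end{equation}
\end{lemma}

Let $(F,f)$ be either of the pairs $(F_\pm,f_\pm)$. For $s\ge0$ define
\[
q(s)=\int_{\R^m}f(s+|\eta|^2)\,d\eta,\qquad q_\nu=(-\lambda^{-2}\partial_s)^\nu q.
\]
The second lemma compares $q$ with the volume of a slice of the unit ball.

\begin{lemma}\label{slice}
Each $q_\nu$ is bounded on $[0,\infty)$, uniformly in $\lambda$. For every $\ell$,
\[
q(s)=(\vol B^m)(1-s)^{m/2}+O(\lambda^{-1})\qquad\text{in }C^\ell([0,\sigma]).
\]
\end{lemma}

The third lemma evaluates a radial multiplier on $\psi$, in the chart centered at $x$.

\begin{lemma}\label{multiplier}
Let $v$ range over a bounded subset of $C_c^\infty(B)$. Let $p$ range over a set of smooth functions on $[0,\infty)$ which is bounded in $L^\infty([0,\infty))$ and in every $C^\ell([0,\sigma])$. Then, uniformly in $v$ and $p$,
\[
(2\pi)^{-d}\int_{\R^d}p(|\xi|^2/\lambda^2)\,\widehat{v\psi}(\xi)\,d\xi=p(\mu^2/\lambda^2)\,v(0)\,\psi(x)+O\big(\lambda^{-1}\psi^*(x)\big).
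\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{row}]
Let $T(x,y)=\sum_jF(\lambda_j)e_j(x)\overline{e_j(y)}$. Since $F$ is even, this smooth kernel is obtained by integrating \eqref{hadamard} against $(2\pi)^{-1}\widehat F(t)$. Take $\omega\in C_c^\infty((-\delta/2,\delta/2))$ equal to $1$ on $[-\delta/4,\delta/4]$. Since $F=O(1)$ and $R\in C^2$,
\[
\int\widehat F(t)R(t,x,y)\,dt=\int F(\tau)\,\widehat{\omega R}(\tau,x,y)\,d\tau=O(1).
\]
As $F(\sqrt s)=f(s/\lambda^2)$, it follows that
\begin{equation}\label{kernel}
T(x,y)=\sum_{\nu=0}^L\frac{u_\nu(x,y)}{(2\pi)^n}\int_{\R^n}e^{id_M(x,y)\zeta_1}(-\lambda^{-2})^\nu f^{(\nu)}(|\zeta|^2/\lambda^2)\,d\zeta+O(1).
\end{equation}

Now let $x,y\in H$. The sum vanishes unless $y$ lies in the chart centered at $x$; let $z$ be its coordinate. The integrals are Fourier transforms of radial functions. So by \eqref{morse} we may replace the phase $d_M(x,y)\zeta_1$ by $-(z,0)\cdot\zeta$. Writing $\zeta=(\xi,\lambda\eta)\in\R^d\times\R^m$ and integrating in $\eta$, we get
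\[
T(x,y)=\frac{\lambda^m}{(2\pi)^n}\sum_{\nu=0}^Lu_\nu(x,y)\int_{\R^d}e^{-iz\cdot\xi}q_\nu(|\xi|^2/\lambda^2)\,d\xi+O(1).
\]
By Lemma \ref{slice}, we may apply Lemma \ref{multiplier} with $p=q_\nu$ and $v=u_\nu(x,\cdot)J$. This yields
\[
\int_HT(x,y)\psi(y)\,dV_H(y)=\frac{\lambda^m}{(2\pi)^m}\sum_{\nu=0}^Lq_\nu(\mu^2/\lambda^2)\,u_\nu(x,x)\,\psi(x)+O\big(1+\lambda^{m-1}\psi^*(x)\big).
\]
Lemma \ref{slice} evaluates $q_0(\mu^2/\lambda^2)$ and shows that $q_\nu(\mu^2/\lambda^2)=O(\lambda^{-2})$ for $\nu\ge1$. So the coefficient of $\psi(x)$ is $\kappa(\lambda^2-\mu^2)^{m/2}+O(\lambda^{m-1})$. Multiply by $\overline{\psi(x)}$, integrate over $H$, and use \eqref{schur} and $m\ge1$. The result is
\[
\sum_jF_\pm(\lambda_j)\left|\int_He_j\overline\psi\,dV_H\right|^2=\kappa(\lambda^2-\mu^2)^{m/2}+O(\lambda^{m-1})
\]
for both signs. By Lemma \ref{majorant}, the sums over $\lambda_j<\lambda$ and over $\lambda_j\le\lambda$ lie between these two sums.
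\end{proof}

\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{majorant}]
Let $\rho=|\widehat\varphi|^2$, where $0\ne\varphi\in C_c^\infty((-\delta/8,\delta/8))$. After translating $\rho$ and multiplying it by a positive constant, we may assume that $\int t\rho(t)\,dt=1$. The function
\[
G(\tau)=\int_\tau^\infty t\rho(t)\,dt
\]
tends to $1$ at $-\infty$, increases on $(-\infty,0]$, and decreases to $0$ on $[0,\infty)$. Hence $G\ge\one_{(-\infty,0]}$, and the even functions
\[
F_+(\tau)=G(\tau-\lambda)+G(-\tau-\lambda)-1,\qquad F_-(\tau)=1-G(\lambda-\tau)-G(\lambda+\tau)
\]
satisfy the stated inequalities. On $\R\setminus\{0\}$, the function $G-\one_{(-\infty,0]}$ and its derivatives are bounded and rapidly decreasing. Therefore $F_\pm$ are Schwartz functions, and
\[
\big|\partial_\tau^\ell(F_\pm-\one_{[-\lambda,\lambda]})(\tau)\big|\lesssim_{\ell,K}\big(1+\big||\tau|-\lambda\big|\big)^{-K}\qquad(|\tau|\ne\lambda).
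\]
The Fourier transform of $G'(\tau)=-\tau\rho(\tau)$ is supported in $[-\delta/4,\delta/4]$. The same is then true for $F_\pm'$, and so for $F_\pm$.

Under $\tau=\lambda\sqrt s$ we have $\partial_s=\lambda^2(2\tau)^{-1}\partial_\tau$, which gives \eqref{fbound} where $\tau\ge1/2$. On $|\tau|\le1/2$, any smooth even function $\Psi$ satisfies $\Psi'(\tau)/\tau=\int_0^1\Psi''(t\tau)\,dt$, which is again smooth and even. Iterating this identity, starting from $\Psi=F_\pm-1$, gives smoothness at $s=0$ and the rest of \eqref{fbound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slice}]
By \eqref{fbound}, $\lambda^{-2\nu}|f^{(\nu)}(s)|\lesssim_{\nu,K}(1+s)^{-K}$. This justifies differentiation under the integral and proves the first claim.

Put $E=f-\one_{[0,1]}$, and fix $\chi_0\in C_c^\infty([0,1))$ equal to $1$ on a neighborhood of $[0,\sigma]$. For $s\in[0,\sigma]$, the difference $q(s)-(\vol B^m)(1-s)^{m/2}$ equals $\int E(s+|\eta|^2)\,d\eta$. Using polar coordinates for the part $(1-\chi_0)E$, we write this as
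\[
\int_{\R^m}(\chi_0E)(s+|\eta|^2)\,d\eta+\frac{\vol S^{m-1}}2\int_\sigma^\infty(1-\chi_0(t))E(t)(t-s)^{\frac m2-1}\,dt.
\]
By \eqref{fbound}, the first term and all its derivatives decay rapidly in $\lambda$. In the second term, $t-s$ is bounded below on the support of the integrand. So this term and each of its $s$-derivatives is bounded by a constant times
\[
\int_0^\infty|E(t)|(1+t)^{m/2}\,dt\lesssim\int_0^\infty(1+\lambda|r-1|)^{-m-3}(1+r)^{m+1}\,dr\lesssim\lambda^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{multiplier}]
Let $P$ be the transpose of $\Delta_H$ with respect to $dz$. It has the same second-order part as $\Delta_H$, and the eigenvalue equation says that
\begin{equation}\label{weak}
\int_B\psi\,(P+\mu^2)\varphi\,dz=0\qquad\text{for all }\varphi\in C_c^\infty(B).
\end{equation}
Fix $\chi\in C_c^\infty([0,\sigma))$ equal to $1$ on $[0,\beta]$. With $s_0=\mu^2/\lambda^2\le\beta^2$, decompose
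\[
p(s)=p(s_0)+(s-s_0)p_1(s)+p_2(s),
\]
where
\[
p_1(s)=\chi(s)\int_0^1p'(s_0+t(s-s_0))\,dt,\qquad p_2(s)=(1-\chi(s))(p(s)-p(s_0)).
\]
By Fourier inversion, the constant $p(s_0)$ contributes exactly the main term. We show that each of the other two terms contributes $O(\lambda^{-1}\psi^*(x))$.

\emph{The term $(s-s_0)p_1$.} The functions $p_1(|\xi|^2)$ lie in a bounded subset of $C_c^\infty(\R^d)$. Hence $\Phi(z)=(2\pi)^{-d}\int e^{-iz\cdot\xi}p_1(|\xi|^2/\lambda^2)\,d\xi$ satisfies
\[
|\partial^\alpha\Phi(z)|\lesssim_\alpha\lambda^{d+|\alpha|}(1+\lambda|z|)^{-d-2}.
\]
Let $\Delta_0$ be the Euclidean Laplacian. By \eqref{weak} with $\varphi=v\Phi$, the contribution of this term is
\[
-\lambda^{-2}\int_B\psi\,v\,(\Delta_0+\mu^2)\Phi\,dz=\lambda^{-2}\int_B\psi\,\big[P(v\Phi)-v\Delta_0\Phi\big]\,dz.
\]
By \eqref{metric}, the second-order coefficients of $P-\Delta_0$ vanish at $z=0$. So
\[
|P(v\Phi)-v\Delta_0\Phi|\lesssim|z||\nabla^2\Phi|+|\nabla\Phi|+|\Phi|\lesssim\lambda^{d+1}(1+\lambda|z|)^{-d-1},
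\]
and the contribution is $O(\lambda^{-1}\psi^*(x))$.

\emph{The term $p_2$.} The function $p_2(|\xi|^2/\lambda^2)$ is bounded, and it vanishes unless $|\xi|^2\ge\beta\lambda^2$. Fix such a $\xi$. Then $\mu^2\le\beta|\xi|^2$, so by \eqref{metric},
\[
a_\xi(z):=|\xi|_z^2-\mu^2\ge(\sigma-\beta)|\xi|^2.
\]
It follows that $1/a_\xi$ and all its $z$-derivatives are $O(|\xi|^{-2})$. By the product rule, for $\varphi\in C_c^\infty(B)$,
\[
(P+\mu^2)\big(e^{-iz\cdot\xi}\varphi/a_\xi\big)=e^{-iz\cdot\xi}(-\varphi+A_\xi\varphi),
\]
where $A_\xi$ is a differential operator whose coefficients are $O(|\xi|^{-1})$ together with all their $z$-derivatives. So \eqref{weak} gives $\int e^{-iz\cdot\xi}\psi\,\varphi\,dz=\int e^{-iz\cdot\xi}\psi\,A_\xi\varphi\,dz$. Applying this $d+2$ times,
\[
|\widehat{v\psi}(\xi)|=\left|\int_Be^{-iz\cdot\xi}\,\psi\,A_\xi^{d+2}v\,dz\right|\lesssim|\xi|^{-d-2}\int_B|\psi|\,dz\lesssim|\xi|^{-d-2}\lambda\,\psi^*(x).
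\]
The last step holds because $\lambda^d(1+\lambda|z|)^{-d-1}\gtrsim\lambda^{-1}$ on $B$. Integration over $|\xi|^2\ge\beta\lambda^2$ gives $O(\lambda^{-1}\psi^*(x))$.
\end{proof}

\begin{remark}
Weyl's law is itself a by-product of the argument. Put $y=x$ in \eqref{kernel}, and apply Lemma \ref{slice} at $s=0$ with $n$ in place of $m$. With Lemma \ref{majorant}, this gives
\[
\sum_{\lambda_j\le\lambda}|e_j(x)|^2=(2\pi)^{-n}(\vol B^n)\lambda^n+O(\lambda^{n-1})
\]
uniformly in $x$, on any closed manifold. The same formula for $H$, integrated over $H$, is \eqref{weyl}. Thus the parametrix \eqref{hadamard} is the only substantial result that needs to be quoted.
\end{remark}

\end{document}
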